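\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[subsection]{Question}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}
\theoremstyle{remark}
\newtheorem{pg}[subsection]{}
\numberwithin{equation}{subsection}

\newcommand{\cO}{\mathscr{O}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Perf}{Perf}
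\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tw}{Tw}

\title{Filtered derived equivalences between non-birational varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lieblich and Olsson asked whether smooth projective varieties related by a strongly filtered derived equivalence are birational. We show that the answer is no in every dimension at least three. There are even non-birational simply connected Calabi--Yau threefolds related by an equivalence which induces an isomorphism of integral cohomology rings respecting Hodge structures, Chern classes and ample cones, and whose kernel has the $K$-theory class of a cycle of dimension at most three. The main tool is an arithmeticity theorem for the group generated by spherical twists.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ and $Y$ be smooth projective varieties and let $\Phi\colon D(X)\to D(Y)$ be an equivalence with kernel $P\in D(X\times Y)$. The two varieties need not be birational, and one looks for a Torelli-type condition on $\Phi$ which forces them to be. Lieblich and Olsson proposed such a condition in \cite{LO2}. The equivalence is \emph{filtered} if the induced isomorphism
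$$
A^*(X)_{\mathrm{num},\Q}\to A^*(Y)_{\mathrm{num},\Q}
$$
of numerical Chow groups preserves the codimension filtration. It is \emph{strongly filtered} if, in addition, Rouquier's isomorphism $\Pic^0_X\times\Aut^0_X\simeq\Pic^0_Y\times\Aut^0_Y$ takes $\Pic^0_X$ to $\Pic^0_Y$.

\begin{question}[{\cite[Question 1.10]{LO2}}]\label{Q}
If there is a strongly filtered equivalence $D(X)\to D(Y)$, are $X$ and $Y$ birational?
\end{question}

The answer is yes for K3 surfaces \cite[6.1]{LO1}, for abelian surfaces \cite[3.1]{HLT}, and for further classes of varieties in characteristic $0$, including abelian varieties and Kummer varieties of abelian threefolds \cite[1.15]{LO2}. Birationality problems of this kind were also one motivation for \cite{LO3}, where an equivalence is made relative to the canonical or the Albanese fibration. In this article we study Calabi--Yau threefolds, for which both fibrations are trivial, and we answer Question \ref{Q} in the negative. The answer remains negative under much stronger hypotheses on $\Phi$.

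The counterexamples come from a general theorem about autoequivalences. We work over $\C$. A \emph{Calabi--Yau threefold} is a smooth projective threefold with $\omega_X\simeq\cO_X$ and $H^1(X,\cO_X)=0$. For such a variety $\Pic^0_X$ and $\Aut^0_X$ are trivial, so filtered equivalences are strongly filtered. Consider the following condition.
\begin{itemize}
\item[$(*)$] $X$ is a Calabi--Yau threefold, $\Pic(X)$ is generated by an ample line bundle $\cO_X(1)$, and $X$ contains a \emph{rigid line}: a smooth rational curve $\ell$ of degree $1$ with normal bundle $\cO_\ell(-1)^{\oplus 2}$.
\end{itemize}
Let $N(X)$ be the numerical Grothendieck group with its Euler form. Let $\Tw(X)$ be the group of autoequivalences generated by spherical twists, and let $\Gamma_X\subset\Sp(N(X))$ be its image.

\begin{thm}\label{T:twists}
Assume that $X$ satisfies $(*)$, and let $\Phi\colon D(X)\to D(Y)$ be an equivalence with $Y$ smooth and projective.
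\begin{enumerate}
\item[(i)] We have $\Sp(N(X))\simeq\Sp_4(\Z)$. The subgroup $\Gamma_X$ contains the principal congruence subgroup of level $2$ and has index $1$, $6$ or $20$.
\item[(ii)] If $\chi(\cO_X(1))$ is even and $X$ has a spherical object of even rank whose first Chern class is odd, then $\Gamma_X=\Sp(N(X))$.
\item[(iii)] If $Y$ satisfies $(*)$, or if $\Gamma_X=\Sp(N(X))$, then $\Phi\circ\Psi$ is strongly filtered for some $\Psi\in\Tw(X)$.
\end{enumerate}
\end{thm}

For these threefolds, then, a strongly filtered equivalence exists as soon as any equivalence does. We apply this to two families.

\begin{pg}[Intersections of Grassmannians]\label{P:GPK}
Let $V$ be a vector space of dimension $5$ and set $W=\wedge^2V$. Let $G=\Gr(2,V)\subset\PP(W)$ and $G^\vee=\Gr(2,V^\vee)\subset\PP(W^\vee)$. For $g\in\GL(W)$ with transpose $g^t$, set
$$
X_g=G\cap gG,\qquad Y_g=G^\vee\cap (g^t)^{-1}G^\vee .
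$$
For general $g$ these are deformation equivalent Calabi--Yau threefolds. They are derived equivalent by a theorem of Kuznetsov and Perry \cite{KP}. Ottem and Rennemo \cite{OR} and Borisov, C\u ald\u araru and Perry \cite[1.2]{BCP} proved that they are not birational.

Write $K(X)$ for the Grothendieck group of coherent sheaves, and $F^iK(X)$ for the subgroup generated by sheaves supported in codimension $\geq i$. Our main result is the following.
\end{pg}

\begin{thm}\label{T:main}
For $g$ in a dense open subset of $\GL(W)$, the threefolds $X=X_g$ and $Y=Y_g$ are simply connected and not birational, and there is an equivalence $\Phi\colon D(X)\to D(Y)$, with kernel $P$, having the following properties.
\begin{enumerate}
\item[(a)] The class $[P]$ lies in $F^3K(X\times Y)$, and $\Phi(F^iK(X))=F^iK(Y)$ for all $i$. In particular $\Phi$ is strongly filtered.
\item[(b)] The cohomological transform $\Phi^H$ is an isomorphism of graded rings
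$$
H^*(X,\Z)\to H^*(Y,\Z),
$$
which preserves the Hodge structures, the Chern classes and the ample cones.
\end{enumerate}
\end{thm}

\begin{remark}
(i) Statement (a) holds with integer coefficients and without passing to numerical equivalence. So Question \ref{Q} is not repaired by replacing numerical equivalence with rational equivalence.

(ii) If the support of the kernel of an equivalence has dimension $\dim X$, then $X$ and $Y$ are birational; see \cite{Kaw} and \cite[6.12, 6.14]{Hu}. By (a), the same condition on the class of the kernel is not sufficient.

(iii) It was known that $X$ and $Y$ have isomorphic polarized Hodge structures on $H^3$ \cite{OR,BCP} and isomorphic Chow motives \cite{La}. Those results do not control the action of an equivalence on even cohomology, which is the issue in Question \ref{Q}.
\end{remark}

\begin{pg}[The Pfaffian--Grassmannian pair]\label{P:Pf}
Let $A$ be a general $7$-dimensional space of alternating forms on $\C^7$. Let $X\subset\Gr(2,7)$ be the common zero locus of these forms, and let $Y\subset\PP(A)$ be the locus of forms of rank at most $4$. These are Calabi--Yau threefolds of Picard number one and of degrees $42$ and $14$. They are derived equivalent and not birational \cite{BC,Ku}.
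\end{pg}

\begin{thm}\label{T:Pf}
The threefolds of \ref{P:Pf} are related by a strongly filtered equivalence.
\end{thm}

Taking products gives counterexamples in higher dimensions.

\begin{cor}\label{C:all}
Let $n\geq3$. Suppose that $0\leq\kappa\leq n-3$, or that $\kappa=-\infty$ and $n\geq 4$. Then there are non-birational smooth projective $n$-folds of Kodaira dimension $\kappa$ related by a strongly filtered equivalence.
\end{cor}

\begin{remark}
Correcting an equivalence by spherical twists is a step in the proof for K3 surfaces in \cite{LO1}. On a K3 surface the twists act by reflections, whereas on a threefold they act by symplectic transvections. The expectation that enough transvections generate a congruence subgroup comes from the theory of vanishing lattices \cite{Ja}, although we argue directly. Zariski density of groups generated by twists along line bundles was studied by Lunts \cite[\S6]{Lu}. Brav and Thomas \cite{BT} showed that for the quintic, the twist along $\cO_X$ and tensoring with $\cO_X(1)$ generate a subgroup of infinite index in $\Sp_4(\Z)$. It is the twists along a line which make the group arithmetic. In the proof of \ref{T:main}(a) we control a cycle by extending it over a universal family with small Chow groups, a method due to Voisin \cite{Vo}.
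\end{remark}

\begin{pg}
In section \ref{S:twists} we prove \ref{T:twists} and then lift it from $N(X)$ to $K(X)$. Section \ref{S:GPK} treats intersections of Grassmannians and proves \ref{T:main}. Section \ref{S:more} proves \ref{T:Pf} and \ref{C:all}, and gives counterexamples in positive characteristic.
\end{pg}

\section{Spherical twists and the Grothendieck group}\label{S:twists}

\begin{pg}\label{P:flag}
Let $X$ be a smooth projective threefold with $\omega_X\simeq\cO_X$. The Euler form $\chi$ on $K(X)$ is alternating, and $N(X)$ is the quotient of $K(X)$ by its radical. The Mukai vector identifies $N(X)_\Q$, filtered by the images of the $F^iK(X)$, with $A^*(X)_{\mathrm{num},\Q}$, filtered by codimension.

In particular $N(X)$ has rank $4$ exactly when $X$ has Picard number one. In that case $F^3$ is the line spanned by the class of a point, $F^2$ is a Lagrangian plane, and $F^1=(F^3)^\perp$. We call a line contained in a Lagrangian plane a \emph{flag}. An equivalence between two such threefolds is filtered if and only if it matches their flags $F^3\subset F^2$.
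\end{pg}

\begin{pg}
An object $S\in D(X)$ is \emph{spherical} if $\mathrm{Ext}^*(S,S)\simeq\C\oplus\C[-3]$. We then also call its class $s$ spherical. The twist $T_S$ of Seidel and Thomas \cite{ST} is the autoequivalence whose kernel is the cone of $S^\vee\boxtimes S\to\cO_\Delta$. It acts on $K(X)$ and on $N(X)$ by the transvection
$$
\tau_s(w)=w-\chi(s,w)s .
$$
Equivalences take spherical classes to spherical classes, and $\gamma\tau_s\gamma^{-1}=\tau_{\gamma(s)}$ for any isometry $\gamma$.

If $\chi(u,v)=0$, define
$$
E_{u,v}(w)=w-\chi(u,w)v-\chi(v,w)u .
$$
The maps $\tau_u$, $\tau_v$, $E_{u,v}$ commute, and
\begin{equation}\label{E:quad}
\tau_{ju+kv}=\tau_u^{j^2}\,\tau_v^{k^2}\,E_{u,v}^{jk}\qquad(j,k\in\Z).
\end{equation}
\end{pg}

\subsection{Proof of \ref{T:twists}}

\begin{pg}\label{P:basis}
Let $X$ satisfy $(*)$, let $\ell$ be a rigid line, and put $m=\chi(\cO_X(1))$. Line bundles on $X$ are spherical. So are the sheaves $\cO_\ell(k)$, because the normal bundle of $\ell$ is acyclic and has determinant $\cO_\ell(-2)$. Define elements of $N(X)$ by
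$$
e=[\cO_X],\qquad a=[\cO_\ell],\qquad c=[\cO_\ell(-1)],\qquad b=[\cO_X(1)]-ma .
$$
We have $\chi(\cO_X(j),\cO_\ell(k))=k-j+1$ and $\chi(a,c)=0$. It follows that
$$
\chi(e,a)=\chi(c,b)=1,
$$
and that the planes $\langle e,a\rangle$ and $\langle c,b\rangle$ are orthogonal. These four vectors span a unimodular sublattice of full rank, so they form a symplectic basis of $N(X)$. The classes
$$
e,\qquad a,\qquad c,\qquad 2a-c=[\cO_\ell(1)],\qquad b+ma
$$
are spherical. The flag of $X$ is $\langle a-c\rangle\subset\langle a,c\rangle$. Write $\Gamma=\Gamma_X$, and let $\Gamma(2)$ be the kernel of $\Sp(N(X))\to\Sp(N(X)/2)$.
\end{pg}

\begin{lem}\label{L:level2}
The group $\Gamma$ contains $\Gamma(2)$.
\end{lem}

\begin{proof}
The transvections $\tau_e$ and $\tau_a$ generate $\SL(\langle e,a\rangle)$, acting trivially on $\langle c,b\rangle$. Since $\tau_a$, $\tau_c$ and $\tau_{2a-c}$ lie in $\Gamma$, formula \eqref{E:quad} gives $E_{a,c}^2\in\Gamma$.

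The map $E_{a,c}$ fixes $a$ and sends $b$ to $b-a$. Conjugating $\tau_{b+ma}$ by powers of $E_{a,c}^2$, we find that $\tau_{b+ka}\in\Gamma$ whenever $k\equiv m\pmod 2$. Take $k=0,2$ if $m$ is even, and $k=\pm1$ if $m$ is odd. In both cases \eqref{E:quad} shows that $\tau_b^2$ and $E_{a,b}^2$ lie in $\Gamma$. Conjugating by an element of $\SL(\langle e,a\rangle)$ which takes $a$ to $e$, we also get $E_{e,b}^2,E_{e,c}^2\in\Gamma$.

Finally $\tau_c\tau_b^2$ has trace zero on $\langle c,b\rangle$. Its square $J_2\in\Gamma$ is therefore $-1$ on this plane and the identity on $\langle e,a\rangle$. The element $J_1$ which is $-1$ on $\langle e,a\rangle$ and the identity on $\langle c,b\rangle$ also lies in $\Gamma$.

Write matrices in block form for the decomposition $\langle e,c\rangle\oplus\langle a,b\rangle$. By \cite[Ch.~II, Appendix to \S5]{Mu}, the group $\Gamma(2)$ is generated by the matrices
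$$
\begin{pmatrix}1&2M\\0&1\end{pmatrix},\qquad
\begin{pmatrix}1&0\\2M&1\end{pmatrix},\qquad
\begin{pmatrix}M'&0\\0&(M'^{\,t})^{-1}\end{pmatrix},
$$
where $M$ is integral and symmetric and $M'\in\GL_2(\Z)$ is congruent to $1$ modulo $2$. The matrices of the first kind are generated by $\tau_e^2,\tau_c^2,E_{e,c}^2$, and those of the second kind by $\tau_a^2,\tau_b^2,E_{a,b}^2$. The group of matrices $M'$ is generated by the squares of the two elementary matrices and by the diagonal sign matrices. These correspond to $E_{e,b}^2$, $E_{a,c}^2$, $J_1$ and $J_2$.
\end{proof}

\begin{pg}\label{P:S6}
To determine the image $\overline\Gamma$ of $\Gamma$ modulo $2$ we use the isomorphism $\Sp_4(\mathbf F_2)\simeq\mathfrak S_6$. Identify $N(X)/2$ with the space of even subsets of $\{1,\dots,6\}$ modulo complementation, with the form given by the parity of the intersection. The nonzero vectors are the pairs $\{i,j\}$, and $\tau_{\{i,j\}}$ is the transposition $(ij)$. We may choose the identification so that
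$$
e=\{1,2\},\qquad a=\{2,3\},\qquad c=\{4,5\},\qquad b=\{5,6\}.
$$
Then $b+ma$ is $\{5,6\}$ for $m$ even and $\{1,4\}$ for $m$ odd. Hence $\overline\Gamma$ contains
$$
\mathfrak S_{\{1,2,3\}}\times\mathfrak S_{\{4,5,6\}}\quad(m\text{ even}),\qquad
\mathfrak S_{\{1,2,3,4,5\}}\quad(m\text{ odd}).
$$
A group generated by transpositions is the product of the symmetric groups of its orbits. So $\overline\Gamma$ is either the displayed group or all of $\mathfrak S_6$. Together with \ref{L:level2} this proves (i).

For (ii), let $s$ be the class of a spherical object of even rank and odd first Chern class. Restricting the object to $\ell$ shows that $\chi(s,a)$ and $\chi(s,c)$ are both odd. Thus $s$ reduces to a pair with one element in $\{2,3\}$ and one in $\{4,5\}$. For $m$ even this pair joins the two blocks, so $\overline\Gamma=\mathfrak S_6$ and $\Gamma=\Sp(N(X))$.
\end{pg}

\begin{pg}
It remains to prove (iii). The variety $Y$ is a threefold with trivial canonical bundle \cite[4.1]{Hu}, and $N(Y)$ has rank $4$. By \ref{P:flag} we need an element of $\Gamma$ taking the flag $\mathscr F$ of $X$ to the flag $\mathscr F'$ obtained by applying $\Phi^{-1}$ to the flag of $Y$.

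Every flag in $N(X)_\Q$ is adapted to a symplectic basis of $N(X)$, so $\Sp(N(X))$ acts transitively on flags. This settles the case $\Gamma=\Sp(N(X))$. Moreover the stabilizer of a flag surjects onto the stabilizer of its reduction modulo $2$, since the latter is generated by root elements, and these lift. Two flags with the same reduction are therefore conjugate under $\Gamma(2)$. By \ref{L:level2} it suffices to show that the reductions of $\mathscr F$ and $\mathscr F'$ are conjugate under $\overline\Gamma$, when $Y$ satisfies $(*)$ and $\overline\Gamma\neq\mathfrak S_6$.

A flag modulo $2$ is a partition of $\{1,\dots,6\}$ into three pairs, one of which is distinguished. For $\mathscr F$ the two other pairs are $a$ and $c$, which are reductions of spherical classes. The same holds for $\mathscr F'$, by \ref{P:basis} applied to $Y$. So in both flags each undistinguished pair lies within an orbit of $\overline\Gamma$.

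If $\overline\Gamma=\mathfrak S_5$, the flags with this property are those whose distinguished pair contains $6$. If $\overline\Gamma=\mathfrak S_3\times\mathfrak S_3$, they are obtained by choosing one element in each block to form the distinguished pair, the rest of each block forming another pair. In either case $\overline\Gamma$ permutes them transitively. This completes the proof of \ref{T:twists}. \qed
\end{pg}

\begin{example}
A general quintic threefold contains lines and conics with normal bundle $\cO(-1)^{\oplus2}$ \cite{Ka}. Here $m=5$. The structure sheaf of such a conic is spherical, and its class $a+c$ reduces to $\{1,6\}$. Hence $\Gamma_X=\Sp_4(\Z)$.
\end{example}

\subsection{The class of the kernel}

We now lift the transitivity from $N(X)$ to $K(X)$.

\begin{lem}\label{L:lift}
Assume that $X$ satisfies $(*)$ and that $\Gamma_X=\Sp(N(X))$. Let $s_1,\dots,s_4$ and $s'_1,\dots,s'_4$ be spherical classes in $K(X)$. Suppose that each quadruple maps to a basis of $N(X)$, and that $\chi(s_i,s_j)=\chi(s'_i,s'_j)$ for all $i,j$. Then there is $\Psi\in\Tw(X)$ with $\Psi(s_i)=s'_i$ in $K(X)$ for all $i$.
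\end{lem}

\begin{proof}
Let $R\subset K(X)$ be the radical of $\chi$, and let $\widetilde\Gamma$ be the image of $\Tw(X)$ in the automorphism group of $K(X)$. It acts trivially on $R$. After applying an element of $\widetilde\Gamma$ to the $s_i$, we may assume that $\nu_i:=s'_i-s_i$ lies in $R$ for all $i$.

For $u\in N(X)$ and $\nu\in R$ put $\theta_{u,\nu}(w)=w+\chi(u,w)\nu$. Then
$$
\tau_{s'_i}^{-1}\tau_{s_i}=\theta_{s_i,\nu_i},\qquad
\gamma\,\theta_{u,\nu}\,\gamma^{-1}=\theta_{\gamma(u),\nu}\quad(\gamma\in\widetilde\Gamma).
$$
The group $\Sp(N(X))$ is transitive on primitive vectors, so $\theta_{u,\nu_i}\in\widetilde\Gamma$ for every primitive $u$. Let $u_1,\dots,u_4$ be the basis of $N(X)$ with $\chi(u_i,s_j)=\delta_{ij}$. The product of the four elements $\theta_{u_i,\nu_i}$ takes $s_j$ to $s'_j$ for each $j$.
\end{proof}

\begin{pg}\label{P:Kfacts}
We use two standard facts about a smooth projective variety $Z$; see \cite[15.1.5, 15.3.6]{Fu} and \cite[Exp.~0]{SGA6}. The filtration $F^\bullet K(Z)$ is multiplicative. Also, the maps
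$$
\mathrm{rk}\colon F^0/F^1\to\Z,\qquad c_1\colon F^1/F^2\to\CH^1(Z),\qquad c_2\colon F^2/F^3\to\CH^2(Z)
$$
are isomorphisms. Hence a class lies in $F^3K(Z)$ if and only if its rank, $c_1$ and $c_2$ vanish.

Suppose that $X$ and $Y$ have dimension $n$ and that the kernel of an equivalence $\Phi$ has class in $F^nK(X\times Y)$. Multiplicativity gives $\Phi(F^iK(X))\subset F^iK(Y)$. The kernel of $\Phi^{-1}$ is the dual of the kernel of $\Phi$, up to a shift and a line bundle, so its class also lies in $F^n$. Therefore $\Phi(F^iK(X))=F^iK(Y)$ for all $i$.

We call an element of the integral Chow ring $\CH^*(X\times Y)$ \emph{decomposable} if it lies in the subring generated by pullbacks from the two factors. If $H^1(X,\cO_X)=0$, every divisor class is decomposable.
\end{pg}

\begin{prop}\label{P:kernel}
Let $X$ and $Y$ satisfy $(*)$, with rigid lines $\ell$ and $\ell'$. Assume that $\Gamma_X=\Sp(N(X))$ and $\chi(\cO_X(1))=\chi(\cO_Y(1))$. Assume also that there is an equivalence $\Phi_0\colon D(X)\to D(Y)$ whose kernel has decomposable second Chern class. Then there is an equivalence $\Phi$, with kernel $P$, such that
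\begin{equation}\label{E:match}
\Phi[\cO_X(k)]=[\cO_Y(k)],\qquad \Phi[\cO_\ell(-k)]=[\cO_{\ell'}(-k)]\qquad(k=0,1)
\end{equation}
in $K(Y)$, and such that $[P]\in F^3K(X\times Y)$.
\end{prop}

\begin{proof}
By \ref{P:basis}, the four spherical classes on either side of \eqref{E:match} give a basis of the numerical Grothendieck group, and the two Gram matrices agree. So \ref{L:lift} provides $\Psi\in\Tw(X)$ such that $\Phi=\Phi_0\circ\Psi$ satisfies \eqref{E:match}.

Precomposing an equivalence with $T_S^{\pm1}$ changes the class of its kernel by an exterior product of a class on $X$ and a class on $Y$. The Chern classes of an exterior product are decomposable. By the Whitney formula $c_2(P)$ is decomposable too. Writing $H_X$ and $H_Y$ for the ample generators, and omitting pullbacks, we have
$$
c_1(P)=\alpha H_X+\beta H_Y,\qquad c_2(P)=\gamma_X+\lambda H_XH_Y+\gamma_Y,
$$
with $\alpha,\beta,\lambda\in\Z$, $\gamma_X\in\CH^2(X)$ and $\gamma_Y\in\CH^2(Y)$.

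Choose $x\in\ell$ and $y\in\ell'$. Since $[\cO_x]=[\cO_\ell]-[\cO_\ell(-1)]$, and similarly for $y$, we have $\Phi[\cO_x]=[\cO_y]$. The restriction of $P$ to $\{x\}\times Y$ is $\Phi(\cO_x)$, so its class is $[\cO_y]$. It follows that $\mathrm{rk}(P)=0$, $\beta=0$ and $\gamma_Y=0$. Likewise
$$
\Phi^{-1}(\cO_y)\simeq(P|_{X\times\{y\}})^\vee[3],
$$
so $P|_{X\times\{y\}}$ has class $[\cO_x]$. This gives $\alpha=0$ and $\gamma_X=0$.

Now $\mathrm{ch}_2(P)=-\lambda H_XH_Y$ is the lowest possibly nonzero term of $\mathrm{ch}(P)$. Grothendieck--Riemann--Roch gives $c_1(\Phi(\cO_\ell))=-\lambda H_Y$. By \eqref{E:match} this class vanishes, so $\lambda=0$. We conclude by \ref{P:Kfacts}.
\end{proof}

\section{Intersections of Grassmannians}\label{S:GPK}

We prove \ref{T:main} by checking the hypotheses of \ref{P:kernel}.

\begin{pg}\label{P:Gr}
First we collect some facts about $\Gr(2,n)$, for $n\geq5$. Let $U$ and $Q$ be the tautological subbundle and quotient bundle. The lines on $\Gr(2,n)$ are parametrized by the flag variety $\mathrm{Fl}(1,3;n)$, of dimension $3n-7$. On a line $\ell$ we have
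$$
Q|_\ell\simeq\cO(1)\oplus\cO^{\oplus(n-3)},\qquad
N_{\ell/\Gr(2,n)}\simeq\cO(1)^{\oplus(n-2)}\oplus\cO^{\oplus(n-3)} .
$$
In particular the tangent space to the variety of lines at $\ell$ is $H^0(N_{\ell/\Gr(2,n)})$.

We have $U^\vee\otimes U\simeq\cO\oplus(\Sym^2U^\vee)(-1)$, and
\begin{equation}\label{E:Bott}
H^*\bigl(\Gr(2,n),(\Sym^2U^\vee)(-t)\bigr)=0\qquad(1\leq t\leq n+1).
\end{equation}
This follows from Bott's theorem, because for these $t$ the sequence
$$
(n+1-t,\ n-2-t,\ n-3,\ n-4,\ \dots,\ 0)
$$
has a repeated entry. The line bundles $\cO(-t)$ are acyclic for $1\leq t\leq n-1$.
\end{pg}

\begin{pg}\label{P:top}
Keep the notation of \ref{P:GPK}. Let $B\subset\GL(W)$ be the open set where both intersections defining $X_g$ and $Y_g$ are transverse. It is nonempty by Kleiman's transversality theorem \cite{Kl}. Let $\mathscr X\to B$ and $\mathscr Y\to B$ be the resulting smooth families. After identifying $V$ with $V^\vee$, the threefold $Y_g$ is a member of the family $\mathscr X$. So $X_g$ and $Y_g$ are deformation equivalent as polarized varieties.

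If $Z_1,Z_2\subset\PP^r$ are smooth of codimension $d$, then $\pi_i(Z_1,Z_1\cap Z_2)=0$ for $i\leq r-2d$; this is the Barth--Lefschetz theorem for intersections \cite[\S9]{FL}. With $r=9$ and $d=3$ it shows that $X_g$ is simply connected and that $H_2(X_g,\Z)\simeq H_2(G,\Z)=\Z$. Therefore $H^*(X_g,\Z)$ is torsion free, $H^1$ and $H^5$ vanish, and $\Pic(X_g)$ is generated by $\cO(1)$. The same holds for $Y_g$.
\end{pg}

\begin{lem}\label{L:GPKlines}
For general $g$, the threefolds $X_g$ and $Y_g$ satisfy $(*)$, and $\Gamma_{X_g}=\Sp(N(X_g))$.
\end{lem}

\begin{proof}
Let $L\subset\Gr(2,W)$ be the variety of lines on $G$. It is smooth of dimension $8$, and $\Gr(2,W)$ has dimension $16$. The Schubert classes $\sigma_{8-i,i}$, for $0\leq i\leq4$, form an orthonormal basis of the middle cohomology of $\Gr(2,W)$. Since $[L]\neq0$, we get $[L]^2>0$. By \cite{Kl}, for general $g$ the intersection $L\cap gL$ is therefore transverse and nonempty.

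A point of this intersection is a line $\ell\subset X_g$. Inside $H^0(N_{\ell/\PP(W)})$ we have
$$
H^0(N_{\ell/X_g})\subset H^0(N_{\ell/G})\cap H^0(N_{\ell/gG})=0 .
$$
A rank $2$ bundle of degree $-2$ on $\PP^1$ with no sections is $\cO(-1)^{\oplus2}$. Thus $X_g$ satisfies $(*)$, and by symmetry so does $Y_g$.

Restricting the Pfaffian resolution of $gG\subset\PP(W)$ to $G$ gives an exact sequence
$$
0\to\cO_G(-5)\to\cO_G(-3)^{\oplus5}\to\cO_G(-2)^{\oplus5}\to\cO_G\to\cO_{X_g}\to0 .
$$
It shows that $\chi(\cO_{X_g}(1))=\chi(\cO_G(1))=10$. Combined with \eqref{E:Bott} for $t=1,3,4,6$, it shows that $(\Sym^2U^\vee)(-1)|_{X_g}$ is acyclic. Hence $U|_{X_g}$ is spherical. It has rank $2$ and determinant $\cO(-1)$, so \ref{T:twists}(ii) applies.
\end{proof}

\subsection{The kernel in families}

\begin{pg}\label{P:HPD}
The equivalence of Kuznetsov and Perry comes from their nonlinear homological projective duality theorem, which is proved over an arbitrary quasi-compact separated base scheme $S$ \cite[\S\S1.3, 1.7, 5]{KP}. We need the following case. Let $Z_1$ and $Z_2$ be moderate Lefschetz varieties over the projectivization of a vector bundle of rank $r$ on $S$, with homological projective duals $Z_1^\natural$ and $Z_2^\natural$. Assume that the lengths of the Lefschetz decompositions of $Z_1$ and $Z_2$ add up to $r$, and likewise for the duals. Then the categories of perfect complexes on the derived intersection of $Z_1$ with $Z_2$ and on that of $Z_1^\natural$ with $Z_2^\natural$ are $S$-linearly equivalent.

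The Grassmannians $G$ and $G^\vee$ are homologically projectively dual, and each has length $5$ \cite[\S6]{KP}. This duality is preserved by base change from $\C$ to $B$. Apply the theorem with $S=B$ to $G\times B$ and to its translate by the universal element $g$. The intersections are transverse, so we obtain a $B$-linear equivalence
$$
\Perf(\mathscr X)\simeq\Perf(\mathscr Y).
$$
By \cite[4.7]{BZFN} it can be base changed along any morphism to $B$, and it is given by a kernel $\mathscr P$ on $\mathscr Z:=\mathscr X\times_B\mathscr Y$. This kernel is the image of $\cO_\Delta$ under the induced equivalence $\Perf(\mathscr X\times_B\mathscr X)\simeq\Perf(\mathscr Z)$, so it is perfect. For every $g\in B$ the restriction $\mathscr P_g$ is the kernel of an equivalence $D(X_g)\to D(Y_g)$.

A point of $\mathscr Z$ is a triple $(g,x,y)$ with $x,\,g^{-1}x\in G$ and $y,\,g^ty\in G^\vee$. Pulling back the tautological subbundles along these four maps gives rank $2$ bundles $U_1,U_2,U'_1,U'_2$ on $\mathscr Z$. The first two come from $\mathscr X$ and the last two from $\mathscr Y$.
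\end{pg}

\begin{prop}\label{P:Chow}
Every element of $\CH^1(\mathscr Z)$ or $\CH^2(\mathscr Z)$ is an integral polynomial in the Chern classes of $U_1,U_2,U'_1,U'_2$. In particular $c_2(\mathscr P_g)$ is decomposable for all $g\in B$.
\end{prop}

\begin{proof}
Let $\widetilde{\mathscr Z}\to\mathscr Z$ be the product of the four frame bundles. The ring $\CH^*(\widetilde{\mathscr Z})$ is the quotient of $\CH^*(\mathscr Z)$ by the ideal generated by the Chern classes of the four bundles. Indeed, by the localization sequence, choosing the first vector of a frame kills $c_2$ and choosing the second kills $c_1$. It therefore suffices to prove that $\CH^i(\widetilde{\mathscr Z})=0$ for $i=1,2$.

For $j=1,2$ let $\alpha_j\colon\C^2\to V$ and $\beta_j\colon\C^2\to V^\vee$ be linear maps. Write $x_j=\wedge^2\alpha_j\in W$ and $y_j=\wedge^2\beta_j\in W^\vee$. Let $M_j=\beta_j^t\alpha_j$, a $2\times2$ matrix, so that $\langle x_j,y_j\rangle=\det M_j$. The variety $\widetilde{\mathscr Z}$ parametrizes data $(g,\alpha_1,\alpha_2,\beta_1,\beta_2,\lambda,\mu)$ with $g\in B$, all $\alpha_j$ and $\beta_j$ injective, $\lambda,\mu\in\mathbf G_m$, and
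\begin{equation}\label{E:lin}
gx_2=\lambda x_1,\qquad g^ty_1=\mu y_2 .
\end{equation}

For nonzero $x_2$ and $y_1$, the linear map
$$
\mathrm{End}(W)\to W\oplus W^\vee,\qquad g\mapsto(gx_2,g^ty_1)
$$
has as image the hyperplane of pairs $(w,w')$ with $\langle w,y_1\rangle=\langle x_2,w'\rangle$. So \eqref{E:lin} has a solution in $\mathrm{End}(W)$ exactly when
\begin{equation}\label{E:det}
\lambda\det M_1=\mu\det M_2,
\end{equation}
and the solutions then form an affine space of constant dimension. Hence $\widetilde{\mathscr Z}$ is open in a torsor under a vector bundle over the variety $\mathscr R$ of data $(\alpha_j,\beta_j,\lambda,\mu)$ satisfying \eqref{E:det}, with $\alpha_j$ and $\beta_j$ injective.

For injective $\alpha_j$ the linear map $\beta_j\mapsto M_j$ is surjective. So $\mathscr R$ is in turn open in a torsor under a vector bundle over the variety of data $(\alpha_j,M_j,\lambda,\mu)$ satisfying \eqref{E:det}, with $\alpha_j$ injective. Multiply the first row of $M_1$ by $\lambda$ and the first row of $M_2$ by $\mu$. This identifies the last variety with the product of an open subset of an affine space and the cone
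$$
C=\{\det M_1=\det M_2\}\subset\mathbf A^8 .
$$
By homotopy invariance and localization, the pullback $\CH^i(C)\to\CH^i(\widetilde{\mathscr Z})$ is surjective.

Finally $C$ is the affine cone over a smooth quadric $\overline C$ of dimension $6$. If $h$ is the hyperplane class, then $\CH^i(C)=\CH^i(\overline C)/h\CH^{i-1}(\overline C)$ for $i=1,2$. These groups vanish, because $\CH^i(\overline C)$ is generated by $h^i$ for $i<3$.
\end{proof}

\subsection{Proof of \ref{T:main}}

\begin{pg}
Choose $g\in B$ such that \ref{L:GPKlines} applies and $X=X_g$ is not birational to $Y=Y_g$. Both conditions hold on a dense open subset. By \ref{P:top}, \ref{L:GPKlines} and \ref{P:Chow}, the hypotheses of \ref{P:kernel} are satisfied. Let $\Phi$ be the resulting equivalence and $P$ its kernel. Statement (a) follows from \ref{P:kernel} and \ref{P:Kfacts}.

For (b), the even cohomology of $X$ has the $\Z$-basis $1,H_X,[\ell],[x]$, and similarly for $Y$. Let
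$$
\iota\colon H^{\mathrm{ev}}(X,\Z)\to H^{\mathrm{ev}}(Y,\Z)
$$
be the isomorphism matching these bases. Since $X$ and $Y$ are deformation equivalent as polarized varieties, $\iota$ is a graded ring isomorphism preserving Chern classes. It clearly preserves ample cones. It takes the Mukai vectors
$$
v(\cO_X(k))=e^{kH_X}\sqrt{\mathrm{td}_X},\qquad v(\cO_\ell(-k))=[\ell]+(1-k)[x]\qquad(k=0,1)
$$
to the corresponding Mukai vectors on $Y$. So does $\Phi^H$, by \eqref{E:match}. These four vectors span $H^{\mathrm{ev}}(X,\Q)$, and therefore $\Phi^H=\iota$ on even cohomology.

The odd cohomology of $X$ and of $Y$ is concentrated in degree $3$. On it $\Phi^H$ is an isomorphism of rational Hodge structures preserving the Mukai pairing \cite[5.39, 5.44]{Hu}. On $H^3$ of a threefold with trivial canonical bundle, that pairing is a fixed nonzero multiple of the intersection form. Since $\Phi^H[x]=[y]$, it follows that $\Phi^H$ respects the cup product $H^3\times H^3\to H^6$. The products of $H^3$ with $H^2$, $H^4$ and $H^6$ vanish, so $\Phi^H$ is a graded ring isomorphism over $\Q$.

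It remains to check integrality on $H^3$. There $\Phi^H$ is the action of the component of $v(P)$ in $H^6(X\times Y,\Q)$. By (a) this component is the class of an integral cycle of dimension $3$. The same applies to $\Phi^{-1}$, so $\Phi^H(H^3(X,\Z))=H^3(Y,\Z)$. \qed
\end{pg}

\section{Further examples}\label{S:more}

\subsection{Proof of \ref{T:Pf}}

Let $G'=\Gr(2,7)\subset\PP^{20}$, and let $X\subset G'$ be the zero locus of a general section $s$ of $\cO(1)^{\oplus7}$. By the Lefschetz theorem $\Pic(X)$ is generated by $\cO_X(1)$.

\begin{lem}
The threefold $X$ contains a rigid line.
\end{lem}

\begin{proof}
Let $I$ be the variety of pairs $(\ell,s)$, where $\ell\subset G'$ is a line and $s\in H^0(G',\cO(1))^{\oplus7}$ vanishes on $\ell$. It is smooth of dimension $14+7\cdot19=7\cdot21$. The projection $I\to H^0(G',\cO(1))^{\oplus7}$ is therefore \'etale at $(\ell,s)$ if and only if
$$
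ds\colon N_{\ell/G'}=\cO(1)^{\oplus5}\oplus\cO^{\oplus4}\longrightarrow\cO(1)^{\oplus7}
$$
is injective on global sections. There is a homomorphism with this property: take the identity on $\cO(1)^{\oplus5}$, and a map $\cO^{\oplus4}\to\cO(1)^{\oplus2}$ which is bijective on sections.

Every homomorphism has the form $ds$. Indeed, the normal bundle of $G'$ in $\PP^{20}$ is $(\wedge^2Q)(1)$, so we have an exact sequence
$$
0\to\wedge^2Q^\vee|_\ell\to H^0(\PP^{20},\mathscr I_\ell(1))\otimes\cO_\ell\to N_{\ell/G'}^\vee(1)\to0,
$$
and $\wedge^2Q^\vee|_\ell\simeq\cO(-1)^{\oplus4}\oplus\cO^{\oplus6}$ has no $H^1$.

Thus the projection is \'etale somewhere, and a general $s$ is the image of a point $(\ell,s)$ where it is \'etale. For this line $N_{\ell/X}=\ker(ds)$ has no sections, so it is $\cO(-1)^{\oplus2}$.
\end{proof}

\begin{pg}
The Koszul resolution of $\cO_X$ gives $\chi(\cO_X(1))=21-7=14$. Together with \eqref{E:Bott} for $1\leq t\leq8$, it also shows that $U|_X$ is spherical. By \ref{T:twists}(ii) we have $\Gamma_X=\Sp(N(X))$. Applying \ref{T:twists}(iii) to the equivalence of \cite{BC,Ku} proves \ref{T:Pf}. \qed
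\end{pg}

\begin{remark}
It follows that Question \ref{Q} also has a negative answer over $\overline\Q$, and over $\overline{\mathbf F}_p$ for all but finitely many $p$. To see this, spread out $X$, $Y$ and a filtered equivalence over a finitely generated subring of $\C$. After localizing, each geometric fiber is an equivalence of smooth projective threefolds with $\omega\simeq\cO$, $H^1(\cO)=0$ and $b_2=1$. It is strongly filtered, because the numerical Chow groups are spanned over $\Q$ by powers of the hyperplane class and so are unchanged by specialization.

In any characteristic, a birational map between smooth projective varieties with trivial canonical bundle is an isomorphism in codimension one. If the Picard number is one, it is then an isomorphism. This is impossible here, since the ratio $42/14$ of the degrees is not the cube of a rational number.
\end{remark}

\subsection{Proof of \ref{C:all}}

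Let $X$, $Y$ and $\Phi$ be as in \ref{T:main}. If $\kappa\geq0$, let $Z$ be a product of $\kappa$ curves of genus $2$ and $n-3-\kappa$ elliptic curves. If $\kappa=-\infty$, let $Z=\PP^{n-3}$. Then $X\times Z$ and $Y\times Z$ have dimension $n$ and Kodaira dimension $\kappa$.

The kernel $P\boxtimes\cO_{\Delta_Z}$ defines an equivalence $D(X\times Z)\to D(Y\times Z)$. Its class lies in $F^n$, so the equivalence is filtered by \ref{P:Kfacts}. It commutes with tensoring by line bundles from $Z$, and $\Pic^0_{X\times Z}=\Pic^0_Z=\Pic^0_{Y\times Z}$. Hence it is strongly filtered.

Suppose that $X\times Z$ and $Y\times Z$ were birational. When $\kappa\geq0$, the projections to $Z$ are the Albanese maps onto their images, so their general fibers $X$ and $Y$ would be birational. When $\kappa=-\infty$, the projections to $X$ and $Y$ are the maximal rationally connected fibrations, so again $X$ and $Y$ would be birational. This contradicts \ref{T:main}. \qed

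\begin{thebibliography}{99}

\bibitem{BZFN} D.~Ben-Zvi, J.~Francis, and D.~Nadler, \emph{Integral transforms and Drinfeld centers in derived algebraic geometry}, J. Amer. Math. Soc. \textbf{23} (2010), 909--966.

\bibitem{SGA6} P.~Berthelot, A.~Grothendieck, and L.~Illusie, \emph{Th\'eorie des intersections et th\'eor\`eme de Riemann--Roch (SGA 6)}, Lecture Notes in Math. 225, Springer, 1971.

\bibitem{BC} L.~Borisov and A.~C\u ald\u araru, \emph{The Pfaffian--Grassmannian derived equivalence}, J. Algebraic Geom. \textbf{18} (2009), 201--222.

\bibitem{BCP} L.~Borisov, A.~C\u ald\u araru, and A.~Perry, \emph{Intersections of two Grassmannians in $\PP^9$}, J. Reine Angew. Math. \textbf{760} (2020), 133--162.

\bibitem{BT} C.~Brav and H.~Thomas, \emph{Thin monodromy in $\mathrm{Sp}(4)$}, Compos. Math. \textbf{150} (2014), 333--343.

\bibitem{Fu} W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

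\bibitem{FL} W.~Fulton and R.~Lazarsfeld, \emph{Connectivity and its applications in algebraic geometry}, Lecture Notes in Math. 862, Springer, 1981, 26--92.

\bibitem{HLT} K.~Honigs, L.~Lombardi, and S.~Tirabassi, \emph{Derived equivalences of canonical covers of hyperelliptic and Enriques surfaces in positive characteristic}, arXiv:1606.02094.

\bibitem{Hu} D.~Huybrechts, \emph{Fourier--Mukai transforms in algebraic geometry}, Oxford University Press, 2006.

\bibitem{Ja} W.~A.~M.~Janssen, \emph{Skew-symmetric vanishing lattices and their monodromy groups}, Math. Ann. \textbf{266} (1983), 115--133.

\bibitem{Ka} S.~Katz, \emph{On the finiteness of rational curves on quintic threefolds}, Compositio Math. \textbf{60} (1986), 151--162.

\bibitem{Kaw} Y.~Kawamata, \emph{$D$-equivalence and $K$-equivalence}, J. Differential Geom. \textbf{61} (2002), 147--171.

\bibitem{Kl} S.~Kleiman, \emph{The transversality of a general translate}, Compositio Math. \textbf{28} (1974), 287--297.

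\bibitem{Ku} A.~Kuznetsov, \emph{Homological projective duality for Grassmannians of lines}, arXiv:math/0610957.

\bibitem{KP} A.~Kuznetsov and A.~Perry, \emph{Categorical joins}, J. Amer. Math. Soc. \textbf{34} (2021), 505--564.

\bibitem{La} R.~Laterveer, \emph{On the motive of intersections of two Grassmannians in $\PP^9$}, arXiv:1808.08339.

\bibitem{LO1} M.~Lieblich and M.~Olsson, \emph{Fourier--Mukai partners of K3 surfaces in positive characteristic}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{48} (2015), 1001--1033.

\bibitem{LO2} M.~Lieblich and M.~Olsson, \emph{Derived categories and birationality}, arXiv:2001.05995.

\bibitem{LO3} M.~Lieblich and M.~Olsson, \emph{Derived equivalences over base schemes and support of complexes}, arXiv:2208.14378.

\bibitem{Lu} V.~Lunts, \emph{Neron--Severi Lie algebra, autoequivalences of the derived category, and monodromy}, arXiv:2009.09262.

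\bibitem{Mu} D.~Mumford, \emph{Tata lectures on theta I}, Progress in Math. 28, Birkh\"auser, 1983.

\bibitem{OR} J.~C.~Ottem and J.~V.~Rennemo, \emph{A counterexample to the birational Torelli problem for Calabi--Yau threefolds}, J. Lond. Math. Soc. (2) \textbf{97} (2018), 427--440.

\bibitem{ST} P.~Seidel and R.~Thomas, \emph{Braid group actions on derived categories of coherent sheaves}, Duke Math. J. \textbf{108} (2001), 37--108.

\bibitem{Vo} C.~Voisin, \emph{The generalized Hodge and Bloch conjectures are equivalent for general complete intersections}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{46} (2013), 449--475.

\end{thebibliography}

\end{document}
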